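\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ch}{\mathfrak{ch}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Vir}{\mathrm{Vir}_{c_{2,5}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A short proof of the Mathur--Mukhi--Sen Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the characters of a strongly regular vertex operator algebra $V$ span the solution space of a monic modular linear differential equation of order $2$. We give a short proof that $V$ is one of seven affine algebras of level $1$ or the Yang--Lee model. This contains both Main Theorems of Mason, Nagatomo and Sakai, and it needs no hypothesis on the monodromy. The proof makes no enumeration of monodromy representations or of candidate central charges. It rests on two inequalities, one for modular Wronskians and one for simple Lie algebras.
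\end{abstract}
\maketitle

\section{Introduction}

Mathur, Mukhi and Sen \cite{MMS} proposed in 1988 to organize rational conformal field theories by the \emph{modular linear differential equation} (MLDE) that their characters satisfy, and they found the candidates for the monic equation of order two. Mason, Nagatomo and Sakai \cite{MNS} turned this into a theorem about vertex operator algebras (VOAs). Our purpose is to give a simpler proof of that theorem.

\medskip
We first fix notation. Let $H$ be the upper half-plane, and put $q:=e^{2\pi i\tau}$, $\theta:=q\,d/dq$ and $\Gamma:=SL_2(\ZZ)$. The Eisenstein series are $E_2=1-24q-\cdots$, $E_4=1+240q+\cdots$ and $E_6=1-504q-\cdots$. We write $|_w$ for the weight $w$ stroke action of $\Gamma$ on holomorphic functions in $H$. The Serre derivative $D_w:=\theta-\frac{w}{12}E_2$ intertwines $|_w$ with $|_{w+2}$, and we put $D_w^n:=D_{w+2n-2}\circ\cdots\circ D_w$. The monic MLDE of order $2$ is
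\begin{equation}\label{mlde}
(D_0^2+\kappa E_4)f=\theta^2f-\tfrac16E_2\,\theta f+\kappa E_4f=0\qquad(\kappa\in\CC).
\end{equation}

A VOA $V$ is \emph{strongly regular} if it is simple, rational, $C_2$-cofinite, self-dual and of the form $\CC\mathbf 1\oplus V_1\oplus V_2\oplus\cdots$. The character of an irreducible $V$-module $W$ is $Z_W:=\Tr_Wq^{L(0)-c/24}$, and $\ch_V$ denotes the span of these characters. Our assumptions are:
\[
(*)\qquad
\begin{array}{l}
\text{-- $V$ is a strongly regular VOA of central charge $c$;}\\
\text{-- $\ch_V$ is the solution space of \eqref{mlde}.}
\end{array}
\]
Then $\dim\ch_V=2$, although $V$ may have more than two irreducible modules. We fix an irreducible module $M$, of conformal weight $h$, such that $Z_V$ and $Z_M$ span $\ch_V$, and we set
\[
a:=-c/24,\qquad b:=h-c/24,\qquad m:=\dim V_1.
\]
Let $L_\g(k,0)$ be the simple affine VOA of type $\g$ and level $k$. Let $\Vir$ be the Yang--Lee model, that is, the simple Virasoro VOA of central charge $-22/5$.

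\begin{mainthm}\label{main1}
Let $V$ satisfy $(*)$. If $c\geq0$ then $V\cong L_\g(1,0)$, where $\g$ has type
\[
A_1,\ A_2,\ G_2,\ D_4,\ F_4,\ E_6\ \text{ or }\ E_7.
\]
If $c<0$ then $V\cong\Vir$. The characters $Z_V$ and $Z_M$ are modular functions on a congruence subgroup of $\Gamma$. Up to nonzero scalars, they are given near the cusp by
\[
K^a\,{}_2F_1(a,a+\tfrac13,2a+\tfrac56;K)\quad\text{and}\quad
K^b\,{}_2F_1(b,b+\tfrac13,2b+\tfrac56;K),
\]
where $K:=1728/j=1-E_6^2/E_4^3$ and $a,b$ are as in Table~\ref{tab}.
\end{mainthm}

\begin{table}[htbp]
\centering
\begin{tabular}{l|c|c|c|c|c}
Type&$a$&$b$&$c$&$h$&irreducible modules\\ \hline
$A_1$&$-1/24$&$5/24$&$1$&$1/4$&$2$\\
$A_2$&$-1/12$&$1/4$&$2$&$1/3$&$3$\\
$G_2$&$-7/60$&$17/60$&$14/5$&$2/5$&$2$\\
$D_4$&$-1/6$&$1/3$&$4$&$1/2$&$4$\\
$F_4$&$-13/60$&$23/60$&$26/5$&$3/5$&$2$\\
$E_6$&$-1/4$&$5/12$&$6$&$2/3$&$3$\\
$E_7$&$-7/24$&$11/24$&$7$&$3/4$&$2$\\
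$\Vir$&$11/60$&$-1/60$&$-22/5$&$-1/5$&$2$
\end{tabular}
\medskip
\caption{The eight VOAs. In each row $h=(c+2)/12$.}\label{tab}
\end{table}

\begin{mainthm}\label{main2}
Let $V$ satisfy $(*)$ and have exactly two irreducible modules up to isomorphism. Then $V$ is isomorphic to one of
\[
L_{A_1}(1,0),\quad L_{G_2}(1,0),\quad L_{F_4}(1,0),\quad L_{E_7}(1,0),\quad \Vir.
\]
\end{mainthm}

In \cite{MNS} it is also assumed that $\ch_V$ is an irreducible $\Gamma$-module, and the first Main Theorem there leaves the values $c=-6,-8,-10$ undecided. As we recall it, the later journal version \cite{MNS2}, which we have not been able to consult, excludes these three values. We therefore claim no novelty for the list of algebras.

\medskip
The proof in \cite{MNS} is a sieve. It combines a theorem on unbounded denominators, the list of $54$ irreducible two-dimensional congruence representations, a table of Pythagorean triples and a table of $q$-expansions to reach fourteen central charges. These are then examined one at a time, using characterizations of lattice and Virasoro VOAs and the symmetry of the $S$-matrix.

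None of these tools is needed below. The only general results on VOAs that we use are Zhu's theorem and the Dong--Mason description of the subalgebra generated by $V_1$, both of which are also used in \cite{MNS}. The argument has three steps. If $c<0$, a Wronskian inequality in weight $2$ forces $V_1=0$. If $c>0$, the value of $m$ dictated by \eqref{mlde} is the largest that the growth of $Z_V$ permits, and the case of equality determines $V_1$ and its level. Finally, the same Wronskian inequality in weight $0$ identifies $V$.

\medskip
Several ingredients come from earlier work. The modular Wronskian is taken from \cite{MMS,M}. The formula \eqref{mform} for $m$ is well known \cite{MMS,T,MNS}, as is the hypergeometric form of \eqref{mlde} \cite{KZ,FM}. The trace identity \eqref{killing} was proved for holomorphic VOAs of small central charge by Dong and Mason \cite[Corollary~2.3]{DM3}, following Schellekens \cite{S}; our Wronskian inequality lets their argument run with an unknown number of modules. The growth comparison \eqref{growth} is standard, and is modelled on the bound for the Lie rank in \cite{DM1}. Identifying $V$ with a subalgebra by comparing characters is the method used for $G_2$ and $F_4$ in \cite{MNS}.

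The closest precedent for our treatment of $c>0$ is due to Maruoka, Matsuo and Shimakura \cite[\S4]{MaMS}; see also Tuite \cite{T}. Under a hypothesis on Casimir vectors, which is not part of $(*)$, they obtain \eqref{mform} and \eqref{killing} and deduce that $c>0$. For each of $21$ pairs $(c,m)$ they then compare $m$ with the least dimension of a simple Lie algebra of given dual Coxeter number. Lemma~\ref{lie} is a uniform version of that comparison, and \eqref{growth} allows us to apply it without any trace identity.

\section{Proof of Main Theorem 1}

\subsection{Known results}\label{known}
We collect here the results on VOAs that will be quoted. For $u\in V_1$ write $Y(u,z)=\sum_nu(n)z^{-n-1}$. If $V$ is strongly regular then $L(1)V_1=0$, and $V_1$ is a Lie algebra under $[u,v]=u(0)v$ with a nondegenerate invariant form defined by $u(1)v=\langle u,v\rangle\mathbf 1$.

\begin{thm}[Zhu \cite{Z}; see also \cite{DLM2}]\label{zhu}
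Let $V$ be strongly regular, and let $W$ range over its finitely many irreducible modules.

\textup{(a)} The $Z_W$ are holomorphic in $H$, and their span is stable under $|_0$.

\textup{(b)} For fixed $u\in V_1$, the functions
\[
F_W:=\Tr_W u(0)^2q^{L(0)-c/24}-\tfrac1{12}\langle u,u\rangle E_2Z_W
\]
are holomorphic in $H$, and their span is stable under $|_2$.
\end{thm}

These are the cases $v=\mathbf 1$ and $v=u[-1]u$ of the modular invariance of the trace functions of a state $v$. The formula for the trace function of $u[-1]u$ is a case of \cite[Proposition~4.3.5]{Z}; compare the proof of \cite[Lemma~2.2]{DM3}.

\begin{thm}[Dong--Mason {\cite[Theorem~1]{DM1}, \cite[Theorem~3.1 and \S\S4--5]{DM2}}]\label{dm}
Let $V$ be strongly regular. Then $V_1$ is the orthogonal sum of an abelian ideal, of dimension $\ell$ say, and simple ideals $\g_1,\dots,\g_s$. The subalgebra generated by $V_1$ is the tensor product of a Heisenberg VOA of rank $\ell$ and the VOAs $L_{\g_i}(k_i,0)$, where the levels $k_i$ are positive integers. In particular, $\langle u,u\rangle=2k_i$ if $u$ is the coroot of a long root of $\g_i$.
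\end{thm}

We also use three classical facts about explicit VOAs. Here $\g$ is a simple Lie algebra with dual Coxeter number $h^\vee$, and $k$ is a positive integer.

\smallskip\noindent
(A) The central charge of $L_\g(k,0)$ is $c(\g,k):=k\dim\g/(k+h^\vee)$. As $y\to\infty$, the value of its character at $\tau=i/y$ is asymptotic to a positive constant times $e^{\pi c(\g,k)y/12}$ (\cite{KP}, \cite[Chapter~13]{K}).

\smallskip\noindent
(B) The VOAs in Table~\ref{tab} are strongly regular, with the listed central charges and numbers of irreducible modules. Each irreducible module other than the VOA itself has the listed conformal weight $h$. The VOA $L_{E_8}(1,0)$ is strongly regular and is its own only irreducible module \cite{FZ,W,DLM1}.

\smallskip\noindent
(C) The irreducible characters of $L_\g(k,0)$ and of $\Vir$ are modular functions on congruence subgroups. For the former see \cite{KP}. The latter are the Rogers--Ramanujan functions $\eta^{-1}\sum_{n\in\ZZ}(-1)^nq^{(10n+e)^2/40}$ with $e=1,3$.

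\smallskip
From now on $V$ satisfies $(*)$.

\subsection{The monic MLDE}
Let $\cF_x$ be the space of holomorphic functions in $H$ with an expansion $q^x\sum_{n\geq0}\alpha_nq^n$, where $\alpha_0$ may vanish.

\begin{lem}\label{exponents}
The numbers $a$ and $b$ are the two roots of $x^2-x/6+\kappa$, and both are real and greater than $-5/12$. Every irreducible $V$-module has conformal weight $0$ or $h$, where $h=(c+2)/12$ and $0<|h|<1$. Moreover $c<10$, $c\neq0$ and
\begin{equation}\label{mform}
m=\frac{c(5c+22)}{10-c}.
\end{equation}
\end{lem}

\begin{proof}
Let $q^x(1+\mu q+\cdots)$ be a solution of \eqref{mlde}. The coefficients of $q^x$ and $q^{x+1}$ give
\[
x^2-x/6+\kappa=0,\qquad \mu(2x+5/6)+4x+240\kappa=0.
\]
Eliminating $\kappa$ and putting $t:=-24x$, we obtain
\begin{equation}\label{mu}
\mu(10-t)=t(5t+22).
\end{equation}
Suppose that the solution is a multiple of an irreducible character, so that $\mu\geq0$. Then \eqref{mu} is a quadratic equation for $t$ with positive discriminant, so $t$ is real. Comparing the signs of the two sides gives $t<10$, that is, $x>-5/12$. For $Z_V$ this yields $c<10$ and \eqref{mform}.

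Since $x>-5/12$, the other root $1/6-x$ is less than $x+1$. Hence no nonzero solution lies in $\cF_{x+1}$, and the solutions in $\cF_x$ form a line. As $Z_V$ and $Z_M$ are independent, it follows that $a\neq b$. So $a$ and $b$ are the two roots, and every conformal weight is $0$ or $h$. From $a+b=1/6$ we get $h=b-a=(c+2)/12$ and $a,b\in(-5/12,7/12)$, whence $0<|h|<1$.

Finally, if $c=0$ then $a=\kappa=0$, and the constant $1$ is a solution in $\cF_a$. Then $Z_V=1$ and $V=\CC\mathbf 1$, contrary to $\dim\ch_V=2$.
\end{proof}

In particular $\cF_a\cap\cF_b=0$, $\ch_V\cap\cF_a=\CC Z_V$ and $\ch_V\cap\cF_b=\CC Z_M$.

\subsection{The modular Wronskian}

\begin{lem}\label{wronskian}
Let $\cX_a\subseteq\cF_a$ and $\cX_b\subseteq\cF_b$ be finite-dimensional subspaces such that $\cX:=\cX_a\oplus\cX_b$ is stable under $|_w$.

\textup{(a)} If $w=0$ then $\dim\cX\leq2$.

\textup{(b)} If $w=2$ and $h<1/2$ then $\dim\cX_a\leq1$.
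\end{lem}

\begin{proof}
Put $p:=\dim\cX_a$, $r:=\dim\cX_b$, $n:=p+r$ and $d:=p-r$. We may assume that $n>0$. Echelon bases of $\cX_a$ and $\cX_b$ give a basis $f_1,\dots,f_n$ of $\cX$ whose leading exponents are distinct and are at least
\[
a,\ a+1,\ \dots,\ a+p-1,\qquad b,\ b+1,\ \dots,\ b+r-1
\]
respectively. Let $\sigma$ be the sum of the leading exponents. Since $12a=1-6h$ and $12b=1+6h$, we have
\[
12\sigma\geq12(pa+rb)+6p(p-1)+6r(r-1)=3n^2-5n+3d^2-6hd.
\]

The Wronskian $\Omega:=\det(D_w^{i-1}f_j)_{1\leq i,j\leq n}$ is holomorphic in $H$. Its leading term is a nonzero multiple of $q^\sigma$, by Vandermonde's determinant. It transforms with weight $n(w+n-1)$ and a character of $\Gamma$, and every such character has order dividing $12$. The valence formula for $\Omega^{12}$ therefore gives $12\sigma\leq n(w+n-1)$. Combining the two bounds, we find
\begin{equation}\label{wr}
n(2n-4-w)\leq3d(2h-d)\leq3h^2<3.
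\end{equation}
If $w=0$ this forces $n\leq2$. If $w=2$ it forces $n\leq3$. In the latter case $p\geq2$ leaves only $(n,d)=(2,2)$, $(3,1)$ or $(3,3)$, and the first inequality in \eqref{wr} then reads $h\geq2/3$, $h\geq1/2$ or $h\geq3/2$ respectively.
\end{proof}

\subsection{Negative central charge}

\begin{lem}\label{negative}
If $c<0$ then $V_1=0$ and $c=-22/5$.
\end{lem}

\begin{proof}
Let $u\in V_1$. Let $\cX$ be spanned by $\theta Z_V$, $\theta Z_M$ and the functions $F_W$ of Theorem~\ref{zhu}(b). This space is stable under $|_2$, and by Lemma~\ref{exponents} each of the spanning functions lies in $\cF_a$ or in $\cF_b$. Since $h=(c+2)/12<1/2$, Lemma~\ref{wronskian}(b) shows that the functions
\begin{align*}
\theta Z_V&=q^a\bigl(a+(a+1)mq+\cdots\bigr),\\
F_V&=q^a\Bigl(-\tfrac1{12}\langle u,u\rangle+\bigl(\Tr_{V_1}u(0)^2-\tfrac1{12}(m-24)\langle u,u\rangle\bigr)q+\cdots\Bigr)
\end{align*}
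are linearly dependent. As $a=-c/24\neq0$, the leading coefficients give $F_V=\frac2c\langle u,u\rangle\,\theta Z_V$. The next coefficients then give
\begin{equation}\label{killing}
\Tr_{V_1}u(0)^2=2\Bigl(\frac mc-1\Bigr)\langle u,u\rangle .
\end{equation}

Suppose that $V_1\neq0$, and apply Theorem~\ref{dm}. If $V_1$ has a simple ideal, let $u$ be the coroot of one of its long roots. Otherwise $V_1$ is abelian, and we choose $u$ with $\langle u,u\rangle=1$. In both cases $\langle u,u\rangle>0$ and $u(0)$ has integer eigenvalues on $V_1$. So the left side of \eqref{killing} is nonnegative and the right side is negative, a contradiction. Hence $m=0$, and \eqref{mform} gives $c=-22/5$.
\end{proof}

\subsection{Positive central charge}
We need an elementary property of Deligne's series of simple Lie algebras.

\begin{lem}\label{lie}
Every simple Lie algebra $\g$ satisfies
\[
c(\g,1)\geq10-\frac{72}{h^\vee+6},
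\]
with equality exactly for the types $A_1$, $A_2$, $G_2$, $D_4$, $F_4$, $E_6$, $E_7$, $E_8$.
\end{lem}

\begin{proof}
Write $x:=h^\vee$ and $\delta:=(x+6)\bigl(\frac{\dim\g}{x+1}-10\bigr)+72$. The inequality says that $\delta\geq0$. For the classical algebras we have
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\g&x&\dim\g&\delta\\ \hline
\mathfrak{sl}_N\ (N\geq2)&N&x^2-1&(x-2)(x-3)\\
\mathfrak{so}_N\ (N\geq7)&N-2&(x+1)(x+2)/2&(x-6)^2/2\\
\mathfrak{sp}_{2N}\ (N\geq2)&N+1&(x-1)(2x-1)&(x-2)(2x-3)(x+3)/(x+1)
\end{array}
\]
Thus $\delta\geq0$, with equality just for $\mathfrak{sl}_2$, $\mathfrak{sl}_3$ and $\mathfrak{so}_8$. For the exceptional algebras $(x,\dim\g)$ is $(4,14)$, $(9,52)$, $(12,78)$, $(18,133)$ or $(30,248)$, and $\delta=0$ each time.
\end{proof}

\begin{lem}\label{positive}
If $c>0$ then $V_1$ is a simple Lie algebra $\g$ of one of the eight types in Lemma~\ref{lie}, its level is $1$, and $c=c(\g,1)$.
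\end{lem}

\begin{proof}
We use the notation of Theorem~\ref{dm}. Let $h_i^\vee$ be the dual Coxeter number of $\g_i$, and put $c_i:=c(\g_i,k_i)>0$.

Since $h=(c+2)/12>0$ we have $a<b$. So every $f\in\ch_V$ satisfies $f(iy)=O(e^{\pi cy/12})$ as $y\to\infty$. Taking $f(\tau)=Z_V(-1/\tau)$, we obtain
\[
\sum_{n\geq0}\dim V_n\,e^{-2\pi n/y}=O(e^{\pi cy/12}).
\]
The corresponding sum for the subalgebra generated by $V_1$ is no larger. By Theorem~\ref{dm}, (A) and the identity $\eta(i/y)=y^{1/2}\eta(iy)$, that sum is asymptotic to a positive constant times $y^{-\ell/2}e^{\pi(\ell+\sum c_i)y/12}$. Therefore
\begin{equation}\label{growth}
\ell+\sum_ic_i\leq c.
\end{equation}

Put $R:=m/c$. Then \eqref{mform} says that $R+5=72/(10-c)$. As $0<c<10$, we have $R>1$, and in particular $V_1\neq0$. By \eqref{growth},
\[
\ell+\sum_ic_i\Bigl(1+\frac{h_i^\vee}{k_i}\Bigr)=m=Rc\geq R\Bigl(\ell+\sum_ic_i\Bigr).
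\]
Hence there is a simple ideal $\g_i$ with $1+h_i^\vee/k_i\geq R$, and so $h_i^\vee+6\geq R+5$. For this ideal, \eqref{growth} and Lemma~\ref{lie} give
\[
c\ \geq\ c(\g_i,k_i)\ \geq\ c(\g_i,1)\ \geq\ 10-\frac{72}{h_i^\vee+6}\ \geq\ 10-\frac{72}{R+5}\ =\ c.
\]
So equality holds throughout. The first equality and \eqref{growth} give $V_1=\g_i$. The second gives $k_i=1$, and the third restricts $\g_i$ to the eight types.
\end{proof}

\subsection{Hypergeometric series}\label{hyper}
We include the change of variable from \cite{KZ,FM} for completeness. Ramanujan's identities $D_4E_4=-E_6/3$ and $D_6E_6=-E_4^2/2$ give
\[
\theta K=\frac{E_6}{E_4}K,\qquad D_2\Bigl(\frac{E_6}{E_4}\Bigr)=-\frac{1+2K}6E_4,
\]
and by definition $(E_6/E_4)^2=(1-K)E_4$. Put $\vartheta:=K\,d/dK$. Since $a+b=1/6$ and $ab=\kappa$, dividing \eqref{mlde} by $E_4$ gives
\[
\bigl((\vartheta-a)(\vartheta-b)-K\vartheta(\vartheta+\tfrac13)\bigr)f=0.
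\]
For $x\in\{a,b\}$ we have $2x+5/6>0$, and this equation has the solution
\[
K^x\sum_{n\geq0}\frac{(x)_n(x+\frac13)_n}{(2x+\frac56)_n\,n!}K^n=K^x\,{}_2F_1(x,x+\tfrac13,2x+\tfrac56;K)\qquad(|K|<1),
\]
where $(x)_n$ is the rising factorial. Because $K=1728q+\cdots$, this solution is $q^x$ times a power series in $q$. It is therefore a nonzero multiple of $Z_V$ if $x=a$, and of $Z_M$ if $x=b$.

\subsection{Proof of Main Theorem 1}
Recall that $c\neq0$. If $c>0$, let $V'$ be the subalgebra of $V$ generated by $V_1=\g$, and put $U:=L_\g(1,0)$. If $c<0$, let $V'$ be the subalgebra generated by the conformal vector $\omega$, and put $U:=\Vir$. By Lemmas~\ref{negative} and~\ref{positive}, in both cases $U$ has central charge $c$ and is a graded quotient of $V'$. Thus
\begin{equation}\label{sandwich}
\dim U_n\leq\dim V'_n\leq\dim V_n\qquad(n\geq0).
\end{equation}

By (B), every irreducible $U$-module has conformal weight $0$ or $(c+2)/12=h$, so its character lies in $\cF_a$ or in $\cF_b$. By Theorem~\ref{zhu}(a), we may therefore apply Lemma~\ref{wronskian}(a) to $\ch_U+\ch_V$, and we conclude that $\ch_U\subseteq\ch_V$. Hence $Z_U\in\ch_V\cap\cF_a=\CC Z_V$. Both characters have leading coefficient $1$, so $Z_U=Z_V$. Now \eqref{sandwich} gives $V=V'\cong U$.

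This isomorphism respects the conformal vectors. That is clear if $c<0$. If $c>0$, the elements of $V_1$ are primary of weight $1$ both for $\omega$ and for the Sugawara vector $\omega_U$. So $\omega-\omega_U$ is a vector of weight $2$ killed by every $u(n)$ with $u\in\g$ and $n\geq0$. It vanishes because $L_\g(1,0)$ is an irreducible module for the affine Lie algebra.

The type $E_8$ cannot occur, since $L_{E_8}(1,0)$ has only one irreducible module. This proves the classification. The congruence property now follows from (C), and the formulas for the characters were established in Subsection~\ref{hyper}. \qed

\section{Proof of Main Theorem 2}
By Main Theorem~\ref{main1}, $V$ is one of the eight VOAs in Table~\ref{tab}. By (B), those of types $A_2$, $D_4$ and $E_6$ have $3$, $4$ and $3$ irreducible modules respectively. The remaining five are the ones in the statement. \qed

\begin{rmk}
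Conversely, each VOA $U$ in Table~\ref{tab} satisfies $(*)$, with irreducible monodromy. This is well known (cf.\ \cite{MMS}), and we recall the reason. When there are several nonvacuum irreducible modules, they are conjugate under diagram automorphisms. So $\ch_U$ has a basis of two characters, with leading exponents $a$ and $b$. Their Wronskian has weight $2$ and order $a+b=1/6$ at the cusp, so it has no zeros in $H$. By Cramer's rule the characters satisfy $D_0^2f+PD_0f+Qf=0$, where $P$ and $Q$ are holomorphic modular forms on $\Gamma$ of weights $2$ and $4$. Thus $P=0$ and $Q\in\CC E_4$, which is \eqref{mlde}.

Let $S$ and $T$ be the usual generators of $\Gamma$. Since $T$ has distinct eigenvalues on $\ch_U$, an invariant line would be spanned by one of the two characters. That character is positive at $\tau=i$, so it would be fixed by $S$, and hence by $T^3$ because $(ST)^3$ acts trivially. Its leading exponent would then lie in $\frac13\ZZ$, and would be at most $0$ by the valence formula. No $a$ or $b$ in Table~\ref{tab} has both properties.
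\end{rmk}

\end{document}
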